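\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Problem}[Definition]{Problem}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\Bbbk}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\Irr}{Irr}

\title[A short proof of the classification of TGWAs]{A short proof of the classification of twisted generalized Weyl algebras over polynomial rings}
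\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polynomial ring over a field of characteristic zero, together with $n$ translations of the variables. Hartwig and Rosso described all solutions of the consistency equations for the associated twisted generalized Weyl algebras by means of higher spin 6-vertex configurations, and deduced that the binary equation implies the ternary one. We give a short, self-contained proof that runs in the opposite direction. First we derive the ternary equation by applying the binary equation three times. Then we read off the reduction to rank two from the ternary equation. We also make a small necessary correction to the statement, concerning factors fixed by all $n$ translations.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\emph{Twisted generalized Weyl algebras} (TGWAs) were defined by Mazorchuk and Turowska \cite{MazTur1999} as an extension of Bavula's generalized Weyl algebras \cite{Bav1992}. Among them are quantized Weyl algebras and many primitive quotients of enveloping algebras \cite{HarSer2016}. A TGWA of rank $n$ is built from a ring $R$, $n$ commuting automorphisms of $R$, and $n$ central elements of $R$.

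The defining relations can force such an algebra to collapse. Futorny and Hartwig \cite{FutHar2012} proved that, if the central elements are not zero divisors, then $R$ embeds in the algebra exactly when two families of \emph{consistency equations} hold. They also showed that in general neither family implies the other. For translations of a polynomial ring, this leads to the following question.

\begin{Problem}\label{prob}
Fix a field $\K$ of characteristic zero, integers $m\ge1$ and $n\ge2$, and vectors $\al_1,\ldots,\al_n\in\K^m$. Write $u=(u_1,\ldots,u_m)$ and $R=\K[u_1,\ldots,u_m]$. Which tuples $p=(p_1,\ldots,p_n)$ of nonzero elements of $R$ satisfy the \emph{binary} and \emph{ternary} equations
\begin{subequations}
\begin{align}
\label{eq:binary}
p_i(u-\tfrac{\al_j}{2})\,p_j(u-\tfrac{\al_i}{2})&=p_i(u+\tfrac{\al_j}{2})\,p_j(u+\tfrac{\al_i}{2}),\\
\label{eq:ternary}
p_k(u-\tfrac{\al_i+\al_j}{2})\,p_k(u+\tfrac{\al_i+\al_j}{2})&=p_k(u-\tfrac{\al_i-\al_j}{2})\,p_k(u+\tfrac{\al_i-\al_j}{2})
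\end{align}
\end{subequations}
for all distinct $i,j$ and all pairwise distinct $i,j,k$, respectively?
\end{Problem}

Hartwig and Rosso settled the case $(m,n)=(1,2)$, $\K=\C$ in \cite{HarRos2016}, and Hartwig \cite{Har2018} interpreted the answer through the ice rule of the 6-vertex model. The general answer is the Main Theorem of \cite{HarRos2020}: up to scalars, every solution of \eqref{eq:binary} is a product of rank two solutions attached to vertex configurations, and it automatically satisfies \eqref{eq:ternary}. This is the theorem we reprove.

The difficulty lies in the reduction to rank two. The only proof we know of is the original one \cite[Section~4]{HarRos2020}. It follows an irreducible factor through \eqref{eq:binary} until the factor recurs, which gives a period for each pair of nonconstant entries. The periods are turned into linear relations between directional derivatives, and the signs in these relations exclude three active directions. Constant entries are treated separately, and \eqref{eq:ternary} comes last, as a corollary.

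We prove \eqref{eq:ternary} first, by a one-line computation (Proposition \ref{prop:braid}). That equation says that any two difference operators in distinct directions other than $i$ together annihilate $p_i$. On the factors coming from one orbit, each difference operator is either trivial or injective (Lemma \ref{lem:dichotomy}). So if an orbit contributes to $p_i$, at most one direction other than $i$ can move it, and the reduction to rank two follows at once (Theorem \ref{thm:rank-two}). We need no periods for pairs of directions, no derivatives and no positivity.

The one-line computation is a multiplicative form of the classical \emph{braid lemma}: a tensor that is symmetric in its first two indices and skew in its last two is zero, see \cite[\S 9.5.4]{Ber1987}. This is the usual proof that solutions of Killing's equation $\partial_i\xi_j+\partial_j\xi_i=0$ are affine, and our observation is that \eqref{eq:binary} has the same shape as that equation. A cycle of three minus signs also ends the proof of \cite[Theorem~4.4]{HarRos2020}, where it is applied to the slopes of the periods. Arguments like that of Lemma \ref{lem:dichotomy} are standard in work on the Ore--Sato theorem, see \cite[\S 2.1]{Ama2005} and \cite{Pay2014}. The splitting into orbits (Lemma \ref{lem:split}) and the dictionary with vertex configurations (Lemma \ref{lem:vertex}) are due to Hartwig and Rosso \cite{HarRos2016,Har2018,HarRos2020}. We prove all of these statements, assuming only unique factorization in $R$.

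One detail of the statement in \cite{HarRos2020} has to be amended. The orbits are required there to be distinct, which is impossible if an irreducible polynomial fixed by all $n$ translations divides three of the $p_k$ (Example \ref{ex:fixed}). We let an orbit be repeated in that case only. For every other solution we obtain the conclusion exactly as originally stated.

\subsection*{Future directions}
Apart from division by $2$, the characteristic enters only in Lemma \ref{lem:dichotomy}. A classification in positive characteristic would have to allow orbits moved by three or more directions (Example \ref{ex:char}). The implication from the binary to the ternary equation is more robust. Section \ref{sec:other}, which is not needed for the Main Theorem, extends it to unique factorization domains with fixed units. It would be interesting to know for which other domains it holds.

\section{On the binary and ternary equations}

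Until Example \ref{ex:char} we keep the setting of Problem \ref{prob}.

\subsection{Difference operators}
A polynomial is \emph{monic} if its leading coefficient, for a fixed monomial order, is $1$. By a \emph{solution} we mean an $n$-tuple of monic polynomials satisfying \eqref{eq:binary}. Tuples are multiplied entrywise, and $\one=(1,\ldots,1)$.

Let $M$ be the multiplicative group of quotients of monic polynomials. By unique factorization, $M$ is free abelian on the set $\Irr(R)$ of monic irreducible polynomials. The \emph{translations} $f(u)\mapsto f(u-\beta)$, $\beta\in\K^m$, commute and preserve leading terms, so they act on $M$ and permute its basis. For $t\in\K$ and $f\in M$ put
\[
\si_i^t(f)=f(u-t\al_i),\qquad \si_i=\si_i^1,\qquad
\de_i(f)=\frac{\si_i^{1/2}(f)}{\si_i^{-1/2}(f)}.
\]
The $\de_i$ are commuting endomorphisms of the group $M$. After dividing by their right hand sides, \eqref{eq:binary} and \eqref{eq:ternary} become
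\begin{subequations}
\begin{align}
\label{eq:B} \de_j(p_i)\,\de_i(p_j)&=1,\\
\label{eq:T} \de_i\de_j(p_k)&=1.
\end{align}
\end{subequations}
In particular, a product of solutions is a solution.

\subsection{The binary equation implies the ternary equation}

\begin{Proposition}\label{prop:braid}
Every solution satisfies \eqref{eq:T} for all pairwise distinct $i,j,k$.
\end{Proposition}

\begin{proof}
Use \eqref{eq:B} for the pairs $\{j,k\}$, $\{i,j\}$, $\{k,i\}$ in turn, commuting the two operators after each use:
\begin{equation}\label{eq:braid}
\de_i\de_j(p_k)=\de_k\de_i(p_j)^{-1}=\de_j\de_k(p_i)=\de_i\de_j(p_k)^{-1}.
\end{equation}
Since $M$ is torsion-free, $\de_i\de_j(p_k)=1$.
\end{proof}

\section{Orbital solutions}

The group $\Z^n$ acts on $\Irr(R)$ through $\si_1,\ldots,\si_n$. The word \emph{orbit} refers to this action.

\begin{Definition}
The sets of \emph{edges} and \emph{vertices} of an orbit $\CO$ are
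\[
E_k(\CO)=\si_k^{1/2}(\CO),\qquad V_{ij}(\CO)=\si_i^{1/2}\si_j^{1/2}(\CO)\quad(i\neq j).
\]
A tuple $p\in R^n$ is \emph{$\CO$-orbital} if each $p_k$ is a (possibly empty) product of elements of $E_k(\CO)$.
\end{Definition}

Note that $\si_j^{\pm1/2}(E_i(\CO))=V_{ij}(\CO)=V_{ji}(\CO)$. So if $p$ is $\CO$-orbital, only basis elements from $V_{ij}(\CO)$ occur in $\de_j(p_i)\de_i(p_j)$.

\begin{Lemma}\label{lem:split}
Every solution $p$ factors uniquely as $p=\prod_\CO p^\CO$, where $p^\CO$ is $\CO$-orbital and equals $\one$ for all but finitely many orbits $\CO$. Each $p^\CO$ is a solution.
\end{Lemma}

\begin{proof}
For fixed $k$, the sets $E_k(\CO)$ partition $\Irr(R)$, which gives the factorization. For fixed $i\neq j$, the sets $V_{ij}(\CO)$ partition $\Irr(R)$ as well. Hence the factors in
\[
1=\de_j(p_i)\,\de_i(p_j)=\prod_\CO\big(\de_j(p_i^\CO)\,\de_i(p_j^\CO)\big)
\]
involve disjoint parts of the basis of $M$, and each of them equals $1$.
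\end{proof}

\section{Reduction to rank two}

We say that $\si_k$ \emph{fixes} an orbit $\CO$ if it fixes every element of $\CO$, and that it \emph{moves} $\CO$ otherwise. Let $M_\CO$ be the subgroup of $M$ generated by all translates $q(u-\beta)$ with $q\in\CO$ and $\beta\in\K^m$. It is stable under every $\de_k$ and contains the entries of every $\CO$-orbital tuple.

\begin{Lemma}\label{lem:dichotomy}
Let $\CO$ be an orbit and $1\le k\le n$.
\begin{enumerate}[{\rm (a)}]
\item If $\si_k$ moves $\CO$, then $\de_k$ is injective on $M_\CO$.
\item If $\si_k$ fixes $\CO$, then $\si_k^{\pm1/2}(f)=f$, and so $\de_k(f)=1$, for all $f\in M_\CO$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that some $f\neq1$ in $M_\CO$ satisfies $\de_k(f)=1$, that is, $\si_k(f)=f$. Let $q$ be one of the finitely many basis elements occurring in $f$. Since $\si_k$ permutes these, $\si_k^r(q)=q$ for some integer $r\geq1$. The polynomial $q(u-t\al_k)-q(u)\in R[t]$ then vanishes on the infinite set $r\Z\subseteq\K$, so it is zero. Thus every $\si_k^t$ fixes $q$, hence all translates of $q$, hence every element of $M_\CO$.

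Taking $t=1$ gives the contrapositive of (a). For (b), apply the same argument to any $f\in\CO$ and take $t=\pm1/2$.
\end{proof}

\begin{Theorem}\label{thm:rank-two}
Let $\CO$ be an orbit with more than one element, and let $p\neq\one$ be an $\CO$-orbital solution. Then there are indices $i\neq j$ such that, for all $k\notin\{i,j\}$, $\si_k$ fixes $\CO$ and $p_k=1$.
\end{Theorem}

\begin{proof}
Choose $i$ with $p_i\neq1$. If $\si_j$ and $\si_k$ both moved $\CO$, with $i,j,k$ pairwise distinct, then Lemma \ref{lem:dichotomy}(a) would give $\de_j\de_k(p_i)\neq1$, contradicting Proposition \ref{prop:braid}. So we can choose $j\neq i$ such that $\si_k$ fixes $\CO$ for all $k\notin\{i,j\}$.

Since $|\CO|>1$, some $\si_l$ moves $\CO$, and necessarily $l\in\{i,j\}$. For $k\notin\{i,j\}$, equation \eqref{eq:B} and Lemma \ref{lem:dichotomy}(b) give $\de_l(p_k)=\de_k(p_l)^{-1}=1$. Hence $p_k=1$ by Lemma \ref{lem:dichotomy}(a).
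\end{proof}

\section{Classification via higher spin 6-vertex configurations}

\begin{Definition}[{\cite[Definition~5.1]{HarRos2020}}]
Let $\CO$ be an orbit and $i\neq j$. A \emph{finite higher spin $6$-vertex configuration} in $\CO$ with \emph{index set} $\{i,j\}$, or \emph{configuration} for short, is a pair $\CL$ of finitely supported functions $\CL_k:E_k(\CO)\to\Z_{\geq0}$, $k\in\{i,j\}$, that obeys the ice rule
\begin{equation}\label{eq:ice}
\CL_i\big(\si_j^{1/2}(v)\big)+\CL_j\big(\si_i^{1/2}(v)\big)=\CL_i\big(\si_j^{-1/2}(v)\big)+\CL_j\big(\si_i^{-1/2}(v)\big)
\end{equation}
at every $v\in V_{ij}(\CO)$.
\end{Definition}

To any such pair of functions, whether or not it obeys \eqref{eq:ice}, we attach the tuple $p^\CL$ with entries
\begin{equation}\label{eq:pL}
p^\CL_k=\prod_{e\in E_k(\CO)}e^{\CL_k(e)}\quad\text{for $k\in\{i,j\}$},\qquad p^\CL_k=1\quad\text{for $k\notin\{i,j\}$}.
\end{equation}
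Every $\CO$-orbital tuple whose entries outside $\{i,j\}$ equal $1$ has this form.

\begin{Lemma}\label{lem:vertex}
Suppose that $\si_k$ fixes $\CO$ for all $k\notin\{i,j\}$. Then $p=p^\CL$ is a solution if and only if $\CL$ is a configuration.
\end{Lemma}

\begin{proof}
Equation \eqref{eq:B} holds for every pair $\{k,l\}$ with $k\notin\{i,j\}$, because $p_k=1$ and, by Lemma \ref{lem:dichotomy}(b), $\de_k(p_l)=1$. Only the pair $\{i,j\}$ remains. The exponent of $v\in V_{ij}(\CO)$ in $\si_j^{\pm1/2}(p_i)$ is $\CL_i(\si_j^{\mp1/2}(v))$, and likewise with $i$ and $j$ exchanged. So the exponent of $v$ in $\de_j(p_i)\de_i(p_j)$ is the right hand side of \eqref{eq:ice} minus the left hand side. No other basis elements occur.
\end{proof}

We can now assemble the theorem of Hartwig and Rosso. The exception in (i) is the amendment mentioned in the introduction.

\begin{MainTheorem}
Suppose that $\K$ has characteristic zero, $m\ge1$, $n\ge2$, $R=\K[u_1,\ldots,u_m]$ and $\al_1,\ldots,\al_n\in\K^m$. For every $n$-tuple $p$ of monic polynomials satisfying \eqref{eq:binary}, one can find
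\begin{enumerate}[{\rm (i)}]
\item orbits $\CO^{(1)},\ldots,\CO^{(d)}\in\Irr(R)/\Z^n$, $d\geq0$, which are distinct, except that a one-element orbit $\{q\}$ is repeated if $q$ divides at least three entries of $p$;
\item for each $a$, indices $i_a\neq j_a$ such that $\si_k(q)=q$ whenever $q\in\CO^{(a)}$ and $k\notin\{i_a,j_a\}$;
\item for each $a$, a finite higher spin $6$-vertex configuration $\CL^{(a)}$ in $\CO^{(a)}$ with index set $\{i_a,j_a\}$,
\end{enumerate}
such that, in the notation \eqref{eq:pL},
\begin{equation}\label{eq:product}
p=p^{\CL^{(1)}}p^{\CL^{(2)}}\cdots p^{\CL^{(d)}}.
\end{equation}
Conversely, for any finite list of orbits with data as in {\rm (ii)} and {\rm (iii)}, the product \eqref{eq:product} satisfies \eqref{eq:binary}. Finally, all these tuples satisfy \eqref{eq:ternary}.
\end{MainTheorem}

\begin{proof}
By Lemma \ref{lem:split}, it is enough to treat each of the finitely many factors $p^\CO\neq\one$. If $|\CO|>1$, then Theorem \ref{thm:rank-two} supplies indices as in (ii), and by Lemma \ref{lem:vertex} we have $p^\CO=p^\CL$ for a single configuration $\CL$ with that index set.

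If $\CO=\{q\}$, then any two indices satisfy (ii). By Lemma \ref{lem:dichotomy}(b), the only edge or vertex of $\CO$ is $q$, so \eqref{eq:ice} always holds, and $p^\CO=(q^{c_1},\ldots,q^{c_n})$ with $c_k$ the multiplicity of $q$ in $p_k$. If at most two of the $c_k$ are nonzero, then $p^\CO$ comes from a single configuration. Otherwise we use one configuration for each nonzero $c_k$.

The converse follows from Lemma \ref{lem:vertex}, since a product of solutions is a solution. The last assertion is Proposition \ref{prop:braid}.
\end{proof}

\subsection{Examples}

\begin{Example}\label{ex:fixed}
The exception in (i) is forced. Take $(m,n)=(1,3)$, $\al_1=\al_2=\al_3=0$ and $p=(u_1,u_1,u_1)$. This is a solution, and it cannot be written as in \eqref{eq:product} with distinct orbits.

Indeed, suppose in general that $\{q\}$ is an orbit and that $q$ divides at least three entries of a solution. Since $q$ is an edge of no other orbit, and one configuration contributes to at most two entries, $\{q\}$ must appear more than once in \eqref{eq:product}. So the Main Theorem gives distinct orbits whenever that is possible at all.

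If $\al_1,\ldots,\al_n$ span $\K^m$, the exception never arises. By the proof of Lemma \ref{lem:dichotomy}, such a $q$ would be fixed by every translation, and hence constant.
\end{Example}

\begin{Example}\label{ex:char}
Theorem \ref{thm:rank-two} fails in odd characteristic $\ell$. Take $(m,n)=(1,3)$, $\al_1=\al_2=\al_3=1$ and $p_1=p_2=p_3=u_1^\ell-u_1$. Each entry is fixed by every $\si_k^{1/2}$, so $p$ is a solution. It is orbital for $\CO=\{u_1-c\mid c\in\mathbb{F}_\ell\}$, and all three $\si_k$ move $\CO$.
\end{Example}

\section{The ternary equation over other base rings}\label{sec:other}

The computation \eqref{eq:braid} is valid in any abelian group. We record what it gives for the equations in the form used in \cite{FutHar2012}, with all parameters $\mu_{ij}$ equal to $1$. This form needs no square roots of the automorphisms.

\begin{Proposition}\label{prop:domain}
Let $\si_1,\ldots,\si_n$ be commuting automorphisms of a commutative domain $R$. Let $t_1,\ldots,t_n\in R$ be nonzero, with $\si_i\si_j(t_it_j)=\si_i(t_i)\si_j(t_j)$ for all $i\neq j$. Then, for pairwise distinct $i,j,k$,
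\[
t_k\,\si_i\si_j(t_k)=\pm\,\si_i(t_k)\,\si_j(t_k).
\]
If $R$ is a unique factorization domain whose units are fixed by $\si_1,\ldots,\si_n$, this holds with the plus sign.
\end{Proposition}

\begin{proof}
Let $F$ be the fraction field of $R$. Put $\Delta_i(f)=\si_i(f)/f$ for $f\in F^\times$, and $p_i=\si_i(t_i)$. The hypothesis reads $\Delta_j(p_i)\Delta_i(p_j)=1$. As in \eqref{eq:braid}, the element $\varepsilon=\Delta_i\Delta_j(p_k)$ is its own inverse, so $\varepsilon=\pm1$. Applying $\si_k^{-1}$ gives $\Delta_i\Delta_j(t_k)=\varepsilon$, which is the first claim.

For the second claim, let $G$ be the group generated by $\si_1,\ldots,\si_n$, and let $\overline F$ be an algebraic closure of $F$. In each $G$-orbit of nonzero principal prime ideals choose one ideal, with generator $q$ and stabilizer $H_q$. Since units are fixed, $h\mapsto h(q)/q$ is a homomorphism $H_q\to R^\times$. As $G$ is abelian and $\overline F^\times$ is divisible, it extends to a homomorphism $\chi_q:G\to\overline F^\times$.

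By unique factorization, the abelian group $F^\times$ is generated by the group $R^\times$ and the elements $g(q)$, $g\in G$, subject only to the relations $gh(q)=\chi_q(h)\,g(q)$ for $h\in H_q$. So there is a homomorphism $\lambda:F^\times\to\overline F^\times$ that is the identity on $R^\times$ and sends $g(q)$ to $\chi_q(g)$. The composite $\lambda\circ\Delta_i\Delta_j$ is trivial on $R^\times$, and it sends $g(q)$ to
\[
\frac{\chi_q(\si_i\si_jg)\,\chi_q(g)}{\chi_q(\si_ig)\,\chi_q(\si_jg)}=1.
\]
Therefore $\varepsilon=\lambda(\varepsilon)=\lambda\big(\Delta_i\Delta_j(t_k)\big)=1$.
\end{proof}

In particular, the ternary equation is redundant for arbitrary commuting algebra automorphisms of a polynomial ring over any field. The minus sign does occur in \cite{FutHar2012}, in an example over a Laurent polynomial ring whose units are not all fixed.

\end{document}
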